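\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{obs}{Observation}

\begin{document}

\title[Attractive regular stochastic chains]{Attractive regular stochastic chains:\\ a short proof of the Gallo--Takahashi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Gallo and Takahashi: an attractive regular kernel has only one $g$-measure if and only if its maximum phase is a finitary coding of a countable alphabet i.i.d.\ process, if and only if this phase satisfies concentration of measure at exponential rate. The countable alphabet comes from an i.i.d.\ sequence of binary words, the same for all kernels, whose letters supply each site with infinitely many fair bits. The proof uses no decomposition of the kernel, no isomorphism theory and no entropy. Its only tools are the Borel--Cantelli lemma and the bounded differences inequality for independent variables.
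\end{abstract}

\maketitle

\section{Introduction}

This article is about chains of infinite order, or $g$-measures: stationary processes on a finite alphabet in which a kernel prescribes the law of each symbol given the entire past. Bramson and Kalikow \cite{BK} found a positive, continuous and attractive kernel with several such chains. Gallo and Takahashi \cite[Theorem 1]{GT} characterized the kernels of this class for which this does not happen. They showed the equivalence of (1) uniqueness, (2) the existence of a finitary coding of the maximum phase from a countable alphabet i.i.d.\ process, and (3) concentration of measure at exponential rate for that phase. We give a short proof of their theorem, under the same hypotheses.

The main difficulty is the countable alphabet in (1)$\Rightarrow$(2). With uniform random variables as input, a finitary coding follows from the monotone coupling of Hulse \cite{Hulse} and the coupling-from-the-past method of Propp and Wilson \cite{PW}; see \cite{BS,HS} for random fields. To obtain a countable input, \cite{GT} applies Kalikow's decomposition \cite{Kalikow} to a coupling kernel on pairs of pasts, and then builds a system of interval partitions from the resulting Markov kernels. Today one can instead quote Meyerovitch and Spinka \cite{MS}, who proved that a finite-valued finitary factor of an i.i.d.\ process is always a finitary factor of a finite-valued one. Their proof rests on a relative finitary isomorphism theorem.

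We replace these arguments by the following device. Put at each site $j$ a finite word of fair bits whose length has infinite mean, and send its $k$-th letter to site $j+k$. By the Borel--Cantelli lemma every site receives infinitely many bits, that is, a uniform variable, and finitely many words determine this variable to any given precision. Coupling from the past needs nothing more. Moving random bits between sites is a familiar idea in finitary coding \cite{BS,HHPR}, where unused bits are allocated according to demand. Here the routing ignores the chain being sampled, so there is no allocation procedure to analyse. We have not seen this construction elsewhere, although much more general results on finitary maps between i.i.d.\ processes are proved in \cite{MS}.

For the other two implications we shorten known ideas. The proof of (2)$\Rightarrow$(3) in \cite{GT} truncates the coding window, couples two auxiliary dependent processes, and applies to each an inequality from \cite{CCKR}. For ergodic averages, exponential bounds are due to Marton and Shields \cite{MSh} (see also \cite{BMR}), and Steif \cite{Steif} recently gave an elementary proof by truncation and Azuma's inequality. Gaussian bounds for general functions are obtained in \cite{CGT2} under moment conditions on the window. We also truncate, but we then maximize the function over the undetermined symbols. One application of the bounded differences inequality covers all functions, without moment conditions.

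The proof of (3)$\Rightarrow$(1) in \cite{GT} goes through relative entropy rates, reduction to ergodic chains, and the positive divergence theorem of \cite{MSh}. The related results in \cite{CGT1,CR} also use relative entropy. We use only the classical comparison of cylinder probabilities under two pasts (see for instance \cite{FM}). The underlying principle, that a phase transition makes large deviations subexponentially cheap, is the one used for random fields in \cite{BS,HS}.

Section \ref{sec:def} contains the definitions and Section \ref{sec:results} the statements. The sampler is described in Section \ref{sec:sampler}, and the proofs are in Section \ref{sec:proof}.

\section{Notation and standard definitions}\label{sec:def}

\head{Notation}
We keep the setting of \cite{GT}. The alphabet is $A=\{1,\dots,s\}$. A \emph{past} is a sequence $\underline x=x_{-1}x_{-2}\ldots\in A^{-\N}$, written with its most recent symbol first. Sequences are ordered coordinatewise, and $x_m^n$ is the block of coordinates $m,\dots,n$.

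\head{Chains of infinite order}
A \emph{kernel} $P$ assigns to each past $\underline x$ a probability distribution $P(\cdot|\underline x)$ on $A$. A stationary chain ${\bf X}=\{X_i\}_{i\in\Z}$ is \emph{compatible} with $P$ if $P(\cdot|X_{-1}X_{-2}\ldots)$ is a version of the conditional law of $X_0$ given the past.

\head{Regularity and attractiveness}
For $k\ge0$, let $\var_k$ be the supremum of $|P(a|\underline x)-P(a|\underline y)|$ over all $a\in A$ and all pasts $\underline x,\underline y$ that share their $k$ most recent symbols. The kernel is \emph{continuous} if $\var_k\to0$, and \emph{regular} if moreover $\inf_{a,\underline x}P(a|\underline x)>0$. It is \emph{attractive} if the \emph{thresholds}
\[
Q(a|\underline x):=\sum_{b\ge a}P(b|\underline x),\qquad a\in A,
\]
are non-decreasing in $\underline x$.

\head{Maximum and minimum phases}
Let $P$ be attractive and continuous. Put the symbol $s$ at all times before $m$, and run $P$ from time $m$ on. The weak limit of this process as $m\to-\infty$ is the \emph{maximum phase} ${\bf X}^{\max}$. Using the symbol $1$ gives the \emph{minimum phase} ${\bf X}^{\min}$. Both limits exist and are stationary compatible chains; this is reproved in Lemma \ref{lem:phases}.

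\head{Finitary codings}
Let ${\bf V}$ be an i.i.d.\ process with values in a Polish space $\mathcal V$, its \emph{alphabet}. A process ${\bf X}$ is a \emph{finitary coding} of ${\bf V}$ if it has the law of $\Phi({\bf V})$ for a measurable, shift-commuting map $\Phi:\mathcal V^\Z\to A^\Z$ with the following property. There are a.s.\ finite \emph{stopping times} $\theta_1,\theta_2:\mathcal V^\Z\to\{0,1,\dots,\infty\}$ such that, for all finite $k$ and $l$, the coordinates $v_{-k}^{l}$ determine whether $(\theta_1,\theta_2)({\bf v})=(k,l)$ and, if so, determine $[\Phi({\bf v})]_0$. A \emph{coupling-from-the-past} (CFTP) algorithm produces such a coding with $\theta_2=0$.

\head{Exponential concentration of measure}
For $f:A^n\to\R$, let $\delta_jf$ be the largest change of $f$ caused by modifying the $j$-th coordinate alone, with $\delta_jf=0$ for $j\notin\{1,\dots,n\}$. Write $\|\delta f\|_p$ for the $\ell_p$ norm of $(\delta_jf)_j$. Changing one coordinate at a time gives
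\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le\sum_{j:\,x_j\ne y_j}\delta_jf .
\end{equation}
A stationary process ${\bf X}$ satisfies \emph{concentration of measure at exponential rate} if there are a constant $C$ and a strictly positive function $g$ such that
\begin{equation}\label{eq:conc}
\P\big(|f(X_1^n)-\E f(X_1^n)|>\epsilon\big)\le C\exp\left\{-\frac{g(\epsilon,\|\delta f\|_1)}{\|\delta f\|_2^2}\right\}
\end{equation}
for all $n\ge1$, $\epsilon>0$ and non-constant $f:A^n\to\R$. No regularity of $g$ is assumed.

We shall use the \emph{bounded differences inequality} \cite[Section 3]{McD}. If $G$ is a bounded measurable function of finitely many independent variables $V_k$, and modifying $V_k$ alone changes $G$ by at most $c_k$, then
\begin{equation}\label{eq:mcd}
\P(G-\E G>t)\le\exp\Big\{-2t^2\Big/\sum_kc_k^2\Big\},\qquad t>0 .
\end{equation}

\section{Main results}\label{sec:results}

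\begin{theo}[Gallo and Takahashi \cite{GT}]\label{theo:main}
For an attractive regular kernel $P$, these three properties are equivalent:
\begin{enumerate}
\item exactly one stationary chain is compatible with $P$;
\item ${\bf X}^{\max}$ is a finitary coding of an i.i.d.\ process with countable alphabet;
\item ${\bf X}^{\max}$ satisfies concentration of measure at exponential rate.
\end{enumerate}
\end{theo}

Since ${\bf X}^{\max}$ is compatible with $P$, the next three theorems give (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1), in this order. As in \cite{GT}, each needs only part of the hypotheses.

\begin{theo}\label{theo:perfect}
If an attractive continuous kernel has only one stationary compatible chain, then this chain is a finitary coding of a countable alphabet i.i.d.\ process. The coding is given by a CFTP algorithm, and the i.i.d.\ process does not depend on the kernel.
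\end{theo}

\begin{theo}\label{theo:exponential}
Let ${\bf X}$ be a finitary coding of an i.i.d.\ process, with stopping times $\theta_1,\theta_2$. Let $\epsilon>0$, let $f:A^n\to\R$ be non-constant, and let the integers $r_1,r_2\ge0$ satisfy
\[
\P(\theta_1>r_1\text{ or }\theta_2>r_2)\le\frac{\epsilon}{2\|\delta f\|_1}.
\]
Then
\begin{equation}\label{eq:explicit}
\P\big(|f(X_1^n)-\E f(X_1^n)|>\epsilon\big)\le2\exp\left\{-\frac{\epsilon^2}{2(1+r_1+r_2)^2\,\|\delta f\|_2^2}\right\}.
\end{equation}
In particular \eqref{eq:conc} holds, because $r_1,r_2$ can be chosen as functions of $\epsilon$ and $\|\delta f\|_1$.
\end{theo}

\begin{theo}\label{theo:unique}
If a stationary chain compatible with a regular kernel satisfies concentration of measure at exponential rate, then the kernel has no other stationary compatible chain.
\end{theo}

The i.i.d.\ process that we use for Theorem \ref{theo:perfect} has infinite entropy. We therefore do not reprove the separate finite alphabet result for the Bramson--Kalikow example \cite[Theorem 5]{GT}. That result now follows, for every attractive regular kernel, from Theorem \ref{theo:main} and the theorem of \cite{MS} quoted in the introduction.

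\head{Why the countable alphabet needs an argument}
One might look for a countably valued variable $Z$ and a function $F$, non-decreasing in $\underline x$, such that $F(\underline x,Z)$ has law $P(\cdot|\underline x)$ for all $\underline x$. The following example, which is not used in the proofs, shows that they need not exist.

Let $A=\{1,2\}$ and list the dyadic rationals of $(0,1)$ as $d_1,d_2,\ldots$ by increasing denominator. Given $\underline x$, bisect $[0,1]$ repeatedly: when the midpoint is $d_n$, keep the upper half if $x_{-n}=2$ and the lower half otherwise. Let $q(\underline x)$ be the limit point and put $P(2|\underline x)=(1+q(\underline x))/3$. This kernel is attractive, as one sees at the first bisection where two ordered pasts disagree. The first $k$ bisections use only the $2^k-1$ most recent symbols, so $\var_n=O(1/n)$. Thus $P$ is regular, and its compatible chain is unique because $\sum_n\var_n^2<\infty$ \cite{JO}.

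For $t\in[0,1]$, let $x^t_{-n}=2$ exactly when $d_n\le t$. These pasts increase with $t$, and $P(2|\underline x^t)=(1+t)/3$. If $F$ and $Z$ existed, some atom $z$ of $Z$ would satisfy $F(\underline x^0,z)=1$ and $F(\underline x^1,z)=2$. By monotonicity, $t\mapsto P(2|\underline x^t)$ would then have a jump of size at least $\P(Z=z)$, a contradiction.

\section{The Word Sampler}\label{sec:sampler}

Let $P$ be attractive and continuous.

\head{The input}
Let ${\bf L}=\{L_j\}_{j\in\Z}$ be i.i.d.\ finite binary words with the following law. The length $N_j$ of $L_j$ satisfies
\[
\P(N_j\ge k)=1/k,\qquad k\ge1,
\]
and, given the length, the letters are independent fair bits. The alphabet of ${\bf L}$ is countable.

For $1\le k\le N_j$, send the $k$-th letter of $L_j$ to site $j+k$. List the letters received by site $i$ as $b_{i,1},b_{i,2},\ldots$, nearest sender first, and put
\[
U_i:=\sum_{p}2^{-p}\,b_{i,p}\in[0,1].
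\]
This is defined for every realization of ${\bf L}$, whether the list is finite or infinite.

For $i\le0$ and $t\ge0$, the words $L_{-t}^0$ reveal an initial segment $b_{i,1},\dots,b_{i,p}$ of the list, possibly empty. They therefore determine an interval containing $U_i$, namely
\[
I_i^t:=[z,z+2^{-p}],\qquad\text{where } z=2^{-1}b_{i,1}+\dots+2^{-p}b_{i,p}.
\]

\head{The extremal chains}
We use the usual update function
\[
F(\underline x,u):=\max\{a\in A:u\le Q(a|\underline x)\},\qquad u\in[0,1].
\]
It is non-decreasing in $\underline x$, and it has law $P(\cdot|\underline x)$ when $u$ is uniform. For $m\in\Z$, set $Y_i^{-,m}=1$ and $Y_i^{+,m}=s$ for $i<m$, and
\begin{equation}\label{eq:run}
Y_i^{\pm,m}:=F\big(Y_{i-1}^{\pm,m}Y_{i-2}^{\pm,m}\ldots,\,U_i\big)\qquad\text{for }i\ge m .
\end{equation}
Step $i$ of this recursion only compares $U_i$ with the $s$ thresholds of the current past. If none of them lies in $I_i^t$, the step can be carried out knowing only $I_i^t$.

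\head{Algorithm}
In round $t=0,1,2,\ldots$, do the following.
\begin{enumerate}
\item[(a)] Read $L_{-t}^0$ and compute the intervals $I_i^t$, $-t\le i\le0$.
\item[(b)] For each $m\in\{-t,\dots,0\}$, run both recursions \eqref{eq:run} from time $m$ to time $0$. Abandon $m$ if, at some step $i$, a threshold of either current past lies in $I_i^t$.
\item[(c)] If some $m$ was not abandoned and gives $Y_0^{-,m}=Y_0^{+,m}$, return this symbol and stop.
\end{enumerate}
Let $\theta\le\infty$ be the round in which the algorithm stops.

\section{Proof of the results}\label{sec:proof}

\subsection{Proof of Theorem \ref{theo:perfect}}

\begin{lemma}\label{lem:bits}
Almost surely every site receives infinitely many letters. The variables $U_i$, $i\in\Z$, are independent and uniform on $[0,1]$.
\end{lemma}

\begin{proof}
Site $i$ receives a letter from site $i-k$ exactly when $N_{i-k}\ge k$. As $k$ varies, these events are independent and have probabilities $1/k$. By the second Borel--Cantelli lemma, infinitely many of them occur almost surely. Now condition on all the lengths. This fixes the routing, the letters are independent fair bits, and each letter goes to a single site. Hence the $b_{i,p}$, $i\in\Z$, $p\ge1$, are independent fair bits.
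\end{proof}

The next lemma is standard \cite{Hulse}.

\begin{lemma}\label{lem:phases}
For every realization of ${\bf L}$, the limits $Y_i^\pm:=\lim_{m\to-\infty}Y_i^{\pm,m}$ exist and
\begin{equation}\label{eq:sandwich}
Y_i^{-,m}\le Y_i^-\le Y_i^+\le Y_i^{+,m}\qquad\text{for all } i,m\in\Z .
\end{equation}
The maps ${\bf L}\mapsto{\bf Y}^\pm$ are measurable and commute with the shift. The processes ${\bf Y}^-$ and ${\bf Y}^+$ are stationary, are compatible with $P$, and have the laws of ${\bf X}^{\min}$ and ${\bf X}^{\max}$.
\end{lemma}

\begin{proof}
Since $F$ is monotone, induction on $i$ gives $Y_i^{-,m}\le Y_i^{-,m-1}\le Y_i^{+,m-1}\le Y_i^{+,m}$. So the limits exist, are measurable and satisfy \eqref{eq:sandwich}. Shifting ${\bf L}$ shifts both $i$ and $m$, so the limits commute with the shift and are stationary. By Lemma \ref{lem:bits}, ${\bf Y}^{\pm,m}$ are the chains run from the two extremal pasts at time $m$, which identifies the laws of the limits.

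Fix a sign and write $\underline Y^m=Y_{-1}^{\pm,m}Y_{-2}^{\pm,m}\ldots$. This past is independent of $U_0$. Hence, for $m\le0$, $a\in A$ and continuous $h:A^{-\N}\to\R$,
\[
\E\big[h(\underline Y^m)\,{\bf 1}\{Y_0^{\pm,m}=a\}\big]=\E\big[h(\underline Y^m)\,P(a|\underline Y^m)\big].
\]
As $P$ is continuous, bounded convergence gives the same identity for ${\bf Y}^\pm$. This is compatibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:perfect}]
The words $L_{-t}^0$ determine whether $\theta=t$ and, if so, the returned symbol. By \eqref{eq:sandwich} this symbol is $Y_0^+$. So $\Phi({\bf L}):={\bf Y}^+$ is the required coding, with $\theta_1=\theta$ and $\theta_2=0$, provided that $\theta$ is a.s.\ finite.

By uniqueness, the ordered variables $Y_0^-\le Y_0^+$ have the same law, so they are a.s.\ equal. Since $A$ is finite, there is a.s.\ some $m\le0$ with $Y_0^{-,m}=Y_0^{+,m}$. Between times $m$ and $0$, these two recursions meet finitely many thresholds. All of them belong to the deterministic countable set
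\[
D:=\{Q(a|\underline x):a\in A,\ \underline x\text{ is eventually constant}\}.
\]
By Lemma \ref{lem:bits}, almost surely no $U_i$ belongs to $D$, and each $I_i^t$ shrinks to $\{U_i\}$ as $t\to\infty$. For large $t$, the intervals $I_m^t,\dots,I_0^t$ therefore miss all these thresholds. Then $m$ is not abandoned, and the algorithm stops.
\end{proof}

\subsection{Proof of Theorem \ref{theo:exponential}}

We may assume ${\bf X}=\Phi({\bf V})$. Call site $i$ \emph{good} if $\theta_1\le r_1$ and $\theta_2\le r_2$ for the shifted input $\{V_{i+j}\}_{j\in\Z}$. Put $S_i=\{X_i\}$ if $i$ is good and $S_i=A$ otherwise. The set $S_i$ is a function of $V_{i-r_1}^{i+r_2}$. Define
\[
G:=\max\{f(x):x_i\in S_i\text{ for }1\le i\le n\}.
\]
By \eqref{eq:lip},
\[
f(X_1^n)\le G\le f(X_1^n)+\sum_{i\text{ not good}}\delta_if .
\]
The choice of $r_1,r_2$ then gives $\E G\le\E f(X_1^n)+\epsilon/2$.

Modifying $V_k$ can affect $S_i$ only for $k-r_2\le i\le k+r_1$. By \eqref{eq:lip} again, it changes $G$ by at most $c_k:=\sum_{j=-r_2}^{r_1}\delta_{k+j}f$. The triangle inequality in $\ell_2$ gives $\|c\|_2\le(1+r_1+r_2)\|\delta f\|_2$. Hence, by \eqref{eq:mcd},
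\[
\P\big(f(X_1^n)-\E f(X_1^n)>\epsilon\big)\le\P\big(G-\E G>\epsilon/2\big)\le\exp\left\{-\frac{\epsilon^2}{2(1+r_1+r_2)^2\|\delta f\|_2^2}\right\}.
\]
Adding the same bound for $-f$ proves \eqref{eq:explicit}.\qed

\begin{obs}
The same function $G$ also yields the explicit constant of \cite[Theorem 3]{GT}, which Theorem \ref{theo:main} does not require. In its martingale form \cite[Section 3]{McD}, inequality \eqref{eq:mcd} only asks that modifying $V_k$ change $\E[G\,|\,V_i,\,i\le k]$ by at most $c_k$. For $j\ge1$, the event that $\theta_1<j$ and $\theta_2<\infty$ at site $k+j$ depends only on $\{V_i\}_{i>k}$, and on this event $S_{k+j}$ does not depend on $V_k$. So we may take $c_k=\sum_{j=-r_2}^{r_1}\P(\theta_1\ge j)\,\delta_{k+j}f$. This replaces $1+r_1+r_2$ in \eqref{eq:explicit} by $1+r_2+\sum_{j=1}^{r_1}\P(\theta_1\ge j)$, and the resulting bound implies that of \cite{GT}.
\end{obs}

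\subsection{Proof of Theorem \ref{theo:unique}}

Let $\mu$ and $\nu$ be the laws of two stationary compatible chains, and suppose that $\mu$ satisfies \eqref{eq:conc}. Put $\eta=\inf_{a,\underline x}P(a|\underline x)>0$. For any symbols $a_1,\dots,a_n$ and any pasts $\underline x,\underline y$,
\[
\prod_{j=1}^n\frac{P(a_j|a_{j-1}\ldots a_1\underline x)}{P(a_j|a_{j-1}\ldots a_1\underline y)}\le\prod_{j=0}^{n-1}\Big(1+\frac{\var_j}{\eta}\Big)=:K_n ,
\]
and $K_n=e^{o(n)}$ because $\var_j\to0$. Multiply by the denominator, then integrate $\underline x$ with respect to $\nu$ and $\underline y$ with respect to $\mu$. Summing over words, we get
\begin{equation}\label{eq:compare}
\nu(B)\le K_n\,\mu(B)\qquad\text{for all }B\subset A^n .
\end{equation}

Fix a word $w$ of length $k$ and $\epsilon>0$. Let $H_n:A^{n+k-1}\to\{0,\dots,n\}$ count the occurrences of $w$. Its means under $\mu$ and $\nu$ are $n\mu(w)$ and $n\nu(w)$. Let
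\[
B_n:=\{|H_n-n\mu(w)|>\epsilon n\},\qquad d:=\|\delta H_n\|_1 .
\]
Since $H_n$ is a sum of $n$ indicators of windows of length $k$, we have $\delta_jH_n\le k$ and $d\le kn$. If $B_n$ is not empty, then $d>\epsilon n$ by \eqref{eq:lip}. In that case $f:=H_n/d$ satisfies $\|\delta f\|_1=1$ and $\|\delta f\|_2^2\le k/d\le k/(\epsilon n)$, and on $B_n$ it differs from its $\mu$-mean by more than $\epsilon/k$. So \eqref{eq:conc} gives
\[
\mu(B_n)\le C\exp\{-n\,\epsilon\,g(\epsilon/k,1)/k\},
\]
which is also true when $B_n$ is empty. By \eqref{eq:compare}, $\nu(B_n)\le K_{n+k-1}\,\mu(B_n)\to0$. Finally,
\[
|\nu(w)-\mu(w)|\le\int\Big|\frac{H_n}{n}-\mu(w)\Big|\,d\nu\le\epsilon+\nu(B_n).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives $\nu(w)=\mu(w)$. As $w$ is arbitrary, $\nu=\mu$.\qed

\end{document}
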